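\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf Graded Encouragement Designs and Identification of Local Average Network Effects When Take-Up Is an Unknown Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peer encouragement designs separate the direct and peer effects of a treatment by assuming that nobody's take-up responds to a peer's encouragement. This paper removes that assumption. We let take-up in a block of any size be an unknown, possibly random function of the members' net incentives, such as an equilibrium of an unknown game chosen by an unknown selection rule. Reservation prices may depend on one another and on the potential outcomes in any way. Suppose that blocks share the function and that peers cannot sway a person who receives no encouragement. We prove that continuously randomized offers of bounded size then identify the distribution of the outcomes that would have occurred had any subset of the induced takers gone untreated. The result needs no monotonicity and no parametric model, and its proof does not identify the game. A design that gives paired blocks complementary offers turns the argument into a Wald ratio, with root-$B$ convergence in the number of pairs and finite-sample confidence sets. We also prove converses. Neither of the two conditions can be dropped, and with finitely many offer levels and heterogeneous peer influence, intent-to-treat contrasts are the only identified linear causal contrasts.
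\end{abstract}

\section{Introduction}

\subsection{Motivation: Take-Up That Depends on Peers}
When a treatment cannot be imposed, investigators randomize an encouragement, such as a subsidy, and use it as an instrument \citep{bloom,ia}. Many such treatments also affect other people. A bed net protects the neighbors, and a bank account changes a spouse's finances. The investigator then wants to know what a person gains from her own treatment when her peers' treatments are held fixed, and what she gains from theirs when hers is held fixed \citep{hh}.

People whose outcomes are linked have reason to link their decisions. They coordinate, imitate and free ride. Suppose a husband is more willing to open an account once his wife has one. Encouraging her then changes both treatments. The husbands who are treated alongside their wives are also a different population from those who are treated alone. \citet{sobel} showed that the usual instrumental variables estimator loses its interpretation under interference. The question since then has been what an encouragement experiment can reveal about the treatment itself when take-up and outcomes both spill over.

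\subsection{Prior Work}
\citet{ki} gave an answer under \emph{personalized encouragement}, which makes each person's take-up a function of her own encouragement alone. \citet{ditraglia} keep this restriction. \citet{ijm} and \citet{hy24} relax it, but their complier direct effects include the consequences of any change in peers' take-up. \citet{vb} allows spillovers in take-up within pairs. Under one-sided compliance he identifies the effects of treating one member while the other is untreated. His extensions restrict how outcomes depend on peers' compliance types.

A second literature models take-up explicitly. \citet{ls} identify marginal treatment effects when selection is a known function of threshold crossings whose thresholds are identified. A recent preprint (arXiv:2511.22643) lets each person's threshold depend on peers' instruments. \citet{hy23} study a two-player game with a specified form of equilibrium selection. They first identify the game, using a parametric copula together with large support or further parametric restrictions. For more players and unspecified selection, \citet{bh} and \citet{acerenza} obtain bounds. These models and ours are not nested. We know of no earlier result that point identifies effects at general treatment profiles for an arbitrary game, with nonparametric confounding and bounded instruments.

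Several of our tools come from elsewhere. An offer that enters additively is a special regressor in the sense of \citet{lewbel}, whose method relies on a support that is large relative to the unobservables. Differencing in several instruments to isolate joint compliers appears in \citet{blackwell}. Our central identity is a version of the cross-relation used in blind channel identification \citep{xu}, and our paired design is in the spirit of the pairwise comparisons of \citet{hp94}. The duality between identified contrasts and weighting functions, used in our converse, is standard \citep{heckman,goff}.

\subsection{Our Contribution}
We replace personalized encouragement with a \emph{shared take-up rule}. Each person has an unobserved reservation price, and a block's take-up is an arbitrary random function of its members' offers net of these prices. We also require that peers cannot sway a person whose offer is zero. Monotone personalized encouragement is a special case. So is the standard additive binary game, with any number of players and any payoff-based selection rule, provided a zero offer is prohibitive.

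Theorem~\ref{thm:id} is the main result. It identifies the distribution of every potential outcome obtained by removing induced takers from the realized treatment profile. It holds at almost every offer within the experimental budget, up to a margin that can be read from the take-up data and is bounded by the strength of peer influence. This extends the results of \citet{bloom} and \citet{ir} to strategic take-up. The idea is that suitable contrasts in the data are convolutions of the unknown rule with the unknown distribution of reservation prices. Convolution commutes, so the rule can be cancelled without being learned.

Theorem~\ref{thm:mirror} builds the cancellation into a design, which yields an elementary estimator and requires only that paired blocks share a rule. Theorems~\ref{thm:finite} and~\ref{thm:nec} show that continuous offers and both conditions on take-up are needed. In particular, Theorem~\ref{thm:finite} describes every linear contrast that a binary design identifies under heterogeneous peer influence.

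\section{Graded Encouragement Designs}

\subsection{Notation and Potential Outcomes}
The population consists of blocks that do not interfere with one another. A block has members $N=\{1,\dots,n\}$, and we need no knowledge of the network inside it. Observed block characteristics, including size, can be conditioned on throughout.

A treatment profile is the set $d\subseteq N$ of treated members. An offer is a vector $z\in[0,\infty)^n$ of encouragements, such as subsidies. Its total is $\|z\|=\sum_j z_j$ and its set of recipients is $J(z)=\{j:z_j>0\}$. For $R\subseteq N$, the vector $z_R$ agrees with $z$ on $R$ and is zero elsewhere. We identify $\mathbb R^R$ with the vectors that vanish outside $R$. We write $\one$ for a vector of ones and $I(\cdot)$ for an indicator.

The profile taken up under offer $z$ is $D(z)$. The potential outcomes of the members form the bounded vector $Y(d,z)$. The investigator draws $Z$ independently of everything in the block and observes $Z$, $D=D(Z)$ and $Y=Y(D,Z)$.

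\subsection{Protocol}
The \emph{graded encouragement design} with budget $M>0$ treats each block as follows.
\begin{enumerate}
\item Draw a set $J\subseteq N$ of recipients. Every set, including the empty one, has positive probability.
\item Draw their offers from a density that is positive on $\{z\in(0,\infty)^J:\|z\|<M\}$. Everyone else is offered zero.
\item Let the members interact, and record take-up and outcomes once.
\end{enumerate}
The budget need not be large enough to persuade everyone, and some people may refuse every offer. A quantity is \emph{identified} if it is the same in any two populations that satisfy our assumptions and give the same distribution of $(Z,D,Y)$. A function of $z$ is identified on a set if the two versions agree almost everywhere on that set.

\subsection{Observable Contrasts}
Fix a bounded measurable function $h$ of the outcome vector. For a nonempty $S\subseteq N$ and a profile $d$, let $\sigma_d^S(R)=(-1)^{|R|+|d\cap S|}$. For $z\in(0,\infty)^S$ define
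\begin{align}
p_d^S(z)&=\sum_{R\subseteq S}\sigma_d^S(R)\,P\{D(z_R)=d\},\label{eq:p}\\
q_d^S(z)&=\sum_{R\subseteq S}\sigma_d^S(R)\,E\big[h(Y(d,z_R))\,I(D(z_R)=d)\big],\label{eq:q}
\end{align}
and set both to zero on the rest of $\mathbb R^S$. These contrasts switch each offer in $S$ on and off. The design identifies them for $\|z\|<M$. When $n=1$ and take-up is monotone, $p_d^S$ is the share of compliers and $q_d^S/p_d^S$ is their mean potential outcome.

For a function or signed measure $f$ supported in $[0,\infty)^S$, define its \emph{onset}
\[
\lambda(f)=\inf\{\|x\|:x\in\operatorname{supp}f\},\qquad \lambda(0)=\infty .
\]
Supports are taken in the sense of distributions, so changing a function on a null set has no effect. Let $a_d^S=\min\{M,\lambda(p_d^S)\}$, and define the \emph{margin}
\begin{equation}\label{eq:margin}
\delta_J=\max\big\{a_d^S-a_e^S:\ \emptyset\ne S\subseteq J,\ d\subseteq e,\ d\setminus S=e\setminus S\big\},\qquad \delta_\emptyset=0 .
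\end{equation}
The margin is nonnegative and is determined by the take-up data.

\section{Causal Assumptions}

\subsection{Exclusion Restriction}
We keep the exclusion restriction of \citet{sobel} and \citet{ki}.
\begin{assumption}[Exclusion]\label{as:excl}
$Y(d,z)=Y(d)$ for all $d$ and $z$.
\end{assumption}
Each outcome may depend on the whole profile $d$ in any way.

\subsection{Shared Take-Up Rule}
Each block has unobserved reservation prices $U\in[-\infty,\infty]^n$. Person $j$ will not take the treatment, whatever her peers do, unless her offer exceeds $U_j$. Her \emph{net incentive} is $v_j=(z_j-U_j)_+\in[0,\infty]$. She is a never-taker if $U_j=\infty$ and an always-taker if $U_j=-\infty$.

\begin{assumption}[Shared Take-Up Rule]\label{as:rule}
There is a probability kernel $F$, common to all blocks, such that
\[
P\{D(z)=d\mid U,Y(\cdot)\}=F\big(d\mid (z-U)_+\big)\qquad\text{for all } d,z .
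\]
Moreover $F(d\mid v)=0$ if $d$ includes a person with $v_j=0$ or omits a person with $v_j=\infty$.
\end{assumption}

\begin{assumption}[Anchoring]\label{as:anchor}
Each $U_j$ is either $-\infty$ or nonnegative.
\end{assumption}

The rule $F$ is unknown and need not be continuous, monotone or symmetric. The joint distribution of $U$ and $Y(\cdot)$ is otherwise unrestricted, which allows homophily, common shocks and selection on gains. Anchoring says that a person with a zero offer is treated exactly when she is an always-taker, so $D(0)$ is the set of always-takers. It is a form of one-sided compliance that permits always-takers. In a pricing experiment, the zero offer is a price at which peers could persuade nobody to buy.

We say that $F$ has \emph{influence at most} $\Gamma$ if, under $F$, everyone with $v_j>\Gamma$ is treated. Two examples show the scope of the assumptions.

\emph{Personalized encouragement.} If each person's take-up is a nondecreasing function of her own offer, then it is $I(z_j>U_j)$ for a threshold $U_j$, apart from ties at the threshold \citep[cf.][]{vytlacil}. Setting $U_j=-\infty$ for those treated at a zero offer, both assumptions hold with $\Gamma=0$.

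\emph{Take-up games.} As in \citet{tamer}, let person $j$ prefer treatment exactly when
\begin{equation}\label{eq:game}
z_j-U_j+g_j(d\setminus\{j\})>0 .
\end{equation}
Bounded peer effects of either sign can be normalized to $-\Gamma\le g_j\le0$ by shifting $U_j$. The functions $g=(g_j)$ may be random, for instance because they encode an unobserved network, provided they are independent of $(U,Y(\cdot))$. Condition \eqref{eq:game} is equivalent to $v_j+g_j(d\setminus\{j\})>0$. Hence any way of selecting an equilibrium that depends on $(v,g)$ and independent noise satisfies Assumption~\ref{as:rule} with influence at most $\Gamma$. So do best-response dynamics, convergent or not, once everyone has moved.

The substance of Assumption~\ref{as:rule} is that confounders act on take-up through reservation prices. Given those prices, the strength of peer influence and the choice among equilibria are unrelated to the potential outcomes.

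\subsection{Monotonicity}
The last assumption is not needed for Theorem~\ref{thm:id}. It only makes the weights in Theorem~\ref{thm:mirror} nonnegative.
\begin{assumption}[Monotonicity]\label{as:mono}
If $k\notin d$, then $F(d\mid v)\le F(d\mid v_{N\setminus\{k\}})$ for all $v$.
\end{assumption}
In words, withdrawing the incentive of someone outside $d$ does not make $d$ less likely. An equilibrium $d$ of \eqref{eq:game} remains one after such a withdrawal, so the assumption holds when there is always a unique pure equilibrium. It also holds for the least and the greatest equilibrium under strategic complements, since neither changes when a declined offer is withdrawn.

\section{Identification of Local Average Network Effects}

\subsection{Local Average Potential Outcomes and Effects}
For profiles $A\subseteq d\subseteq e$, define
\begin{equation}\label{eq:theta}
\theta_{A,d,e}(z)=E\big[h(Y(d))\,I(D(0)=A,\ D(z)=e)\big].
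\end{equation}
This quantity concerns the blocks whose always-takers are $A$ and whose take-up under $z$ is $e$. It describes their outcomes had only $d$ been treated. Taking $h=1$ gives the share of such blocks, and varying $h$ gives the distribution of $Y(d)$ among them. It is what one would learn by waiting for take-up to settle and then withholding treatment by lottery from some of the induced takers.

Let offers follow a policy $\phi$, and let $C=D\setminus D(0)$ be the set of induced takers. The analogues of the complier direct and peer effects of \citet{ki} are
\begin{align*}
LDT(\phi)&=E_\phi\sum_{j\in C}\big\{Y_j(D)-Y_j(D\setminus\{j\})\big\}\Big/E_\phi|C|,\\
LPT(1,\phi)&=E_\phi\sum_{j\in C}\big\{Y_j(D)-Y_j(D(0)\cup\{j\})\big\}\Big/E_\phi|C|,\\
LPT(0,\phi)&=E_\phi\sum_{j\in C}\big\{Y_j(D\setminus\{j\})-Y_j(D(0))\big\}\Big/E_\phi|C|.
\end{align*}
The first changes a person's own treatment and holds her peers' fixed. The other two change her peers' treatments and hold hers at one or zero. The spillover on the untreated is $E_\phi\sum_{j\notin D}\{Y_j(D)-Y_j(D(0))\}/E_\phi(n-|D|)$. Every numerator and denominator is a finite linear combination of the functions \eqref{eq:theta}, averaged over $\phi$.

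\subsection{Identification under an Unknown Rule}

\begin{theorem}[Identification of Local Potential Outcomes]\label{thm:id}
Suppose the graded design has budget $M$ and Assumptions~\ref{as:excl}--\ref{as:anchor} hold.
\begin{enumerate}
\item[(i)] For every $J\subseteq N$, all $A\subseteq d\subseteq e$ and every bounded $h$, the function $\theta_{A,d,e}$ is identified on
\[
\{z\in(0,\infty)^J:\ \|z\|<M-\delta_J\}.
\]
\item[(ii)] If $F$ has influence at most $\Gamma$, then $\delta_J\le|J|\Gamma$.
\end{enumerate}
\end{theorem}

Consequently $LDT(\phi)$, both $LPT$s and the spillover on the untreated are identified, whenever they are defined, for every policy that mixes densities on these sets of offers. Under personalized encouragement the margin is zero.

To see the mechanism, take a couple with no always-takers, with $S=e=\{1,2\}$ and $d=\{2\}$. The unknown function $x=\theta_{\emptyset,d,e}$ records how couples who both take up would have fared had only person 2 been treated. We show that it solves
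\begin{equation}\label{eq:cross}
x*p_d^S=q_d^S*p_e^S ,
\end{equation}
where $*$ is convolution over offers. Everything else in \eqref{eq:cross} is observable. Anchoring places all four functions in the positive orthant, so the equation at a given offer involves only smaller offers. This is why a bounded budget suffices. Uniqueness comes from the Titchmarsh--Lions theorem on the support of a convolution, and no completeness or rank condition has to be assumed.

\subsection{Estimation with Mirrored Offers}
Solving \eqref{eq:cross} is a deconvolution problem. For a weighted average of effects, a design can avoid it. Fix a nonempty set $S$, two profiles $d$ and $e$ with $d\setminus S=e\setminus S=A$, and a cap $L$ on individual offers. Arrange the blocks in $B$ pairs. The \emph{mirrored design} treats the pairs independently as follows.
\begin{enumerate}
\item Toss a fair coin to decide which block is first.
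\item Independently, draw $\zeta$ uniformly from $(0,L)^S$, and draw $R$ and $R'$ uniformly from the subsets of $S$.
\item Offer $\zeta_R$ to the first block and $(L\one-\zeta)_{R'}$ to the second.
\end{enumerate}
Let $h$ take values in $[0,1]$. In pair $i$, let $(D_i,H_i)$ and $(D_i',H_i')$ be the take-up and the value of $h(Y)$ in the first and second block. Define
\[
W_i=\sigma_e^S(R_i)\,\sigma_d^S(R_i')\,I(D_i=e,\ D_i'=d),\qquad
\widehat\tau=\frac{\sum_i W_i(H_i-H_i')}{\sum_i W_i}.
\]

The analysis is for a finite population. The two blocks of pair $i$ have fixed reservation prices $U_{i1},U_{i2}$ and fixed potential outcomes $Y_{i1}(\cdot),Y_{i2}(\cdot)$. Given the offers, all blocks draw their take-up independently, and both blocks of pair $i$ use the rule $F_i$. Rules may differ arbitrarily between pairs. The average effect in pair $i$ is
\[
\tau_i=\frac12\sum_{b=1}^2\big\{h(Y_{ib}(e))-h(Y_{ib}(d))\big\}.
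\]

\begin{theorem}[A Wald Ratio for Mirrored Pairs]\label{thm:mirror}
Suppose Assumptions~\ref{as:excl}--\ref{as:anchor} hold within each pair, and let $\omega_i=E[W_i]$.
\begin{enumerate}
\item[(i)] $E[W_i(H_i-H_i')]=\omega_i\tau_i$.
\item[(ii)] Let $e=A\cup S$ and $d=e\setminus\{k\}$ for some $k\in S$. If $F_i$ satisfies Assumption~\ref{as:mono}, then $\omega_i\ge0$. If also $F_i$ has influence at most $\Gamma$ and both blocks have always-taker set $A$, then
\[
\omega_i\ge(4L)^{-|S|}\prod_{j\in S}(L-U_{i1j}-U_{i2j}-2\Gamma)_+ .
\]
\item[(iii)] Suppose the $\omega_i$ are nonnegative and not all zero, and let $\tau=\sum_i\omega_i\tau_i/\sum_i\omega_i$. The set
\[
\Big\{\beta\in[-1,1]:\ \Big|\sum_iW_i(H_i-H_i'-\beta)\Big|\le\sqrt{8B\log(2/\alpha)}\Big\}
\]
contains $\tau$ with probability at least $1-\alpha$. If $B^{-1}\sum_i\omega_i$ stays bounded away from zero, then $\widehat\tau-\tau=O_p(B^{-1/2})$.
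\end{enumerate}
\end{theorem}

In part (ii), only the treatment of person $k$ differs between the two profiles. Taking $h(Y)=Y_k$ gives a direct effect at a fixed profile of treated peers. Taking $h(Y)=Y_j$ gives a peer effect on $j$ with her own treatment fixed. Part (i) also provides a check on the assumptions, because the numerator has mean zero when the outcome is replaced by a baseline covariate.

\subsection{Limits of Identification}
We first explain why the offers are graded. Let each offer be restricted to a finite set $\mathcal L\subset[0,\infty)$ that contains zero and at least one other level, and let the design give every $z\in\mathcal L^n$ positive probability. The design of \citet{ki} has $\mathcal L=\{0,1\}$. A \emph{type} is a map $t$ from $\mathcal L^n$ to profiles with $t(z)\subseteq J(z)$, so compliance is one-sided.

A \emph{leader--follower type} has disjoint, possibly empty sets of leaders and followers, each member with a positive threshold in $\mathcal L$. A leader takes up when her offer reaches her threshold. A follower takes up when her offer reaches her threshold and all leaders take up. Nobody else takes up. These types are monotone and involve no multiplicity of equilibria.

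Let a block's type $T$ have distribution $\pi$ with support $\mathcal T$. Suppose one binary outcome is recorded, with $m(t,d)=E[Y(d)\mid T=t]$. A \emph{linear causal contrast} is
\[
\Delta=\sum_{t\in\mathcal T}\sum_{d\subseteq N}\pi(t)\,c(t,d)\,m(t,d),\qquad\text{where }\sum_dc(t,d)=0\text{ for each }t\in\mathcal T .
\]
This class contains every weighted average of treatment effects over principal strata. We let the investigator know $\pi$, which can only help.

\begin{theorem}[Finitely Many Levels Identify Only Intent-to-Treat Contrasts]\label{thm:finite}
Suppose Assumption~\ref{as:excl} holds, $\mathcal T$ contains all leader--follower types, and $0<m(t,d)<1$ for all $t$ and $d$.
\begin{enumerate}
\item[(i)] $\Delta$ is identified if and only if $c(t,d)=\sum_zw(z)I(t(z)=d)$ for some $w$ with $\sum_zw(z)=0$. In that case $\Delta=\sum_zw(z)E[Y\mid Z=z]$.
\item[(ii)] Suppose $\Delta$ is identified and varies only the treatment of person $k$, meaning that $c(t,d)+c(t,d\cup\{k\})=0$ whenever $k\notin d$. Then $c(t,d)=0$ unless $d\subseteq\{k\}$.
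\item[(iii)] Both conclusions remain true when Assumptions~\ref{as:rule} and~\ref{as:anchor} are imposed.
\end{enumerate}
\end{theorem}

In such a population, the effect of one person's treatment can be isolated only when all her peers are untreated, which is the case solved by \citet{vb}. The final result shows that graded offers do not help if either condition on take-up is removed. It also shows that the margin cannot be reduced in general.

\begin{theorem}[Necessity of the Conditions]\label{thm:nec}
Let $n=2$, and consider the effect $Y(\{1,2\})-Y(\{2\})$ on a scalar outcome.
\begin{enumerate}
\item[(i)] There are two populations with the same distribution of $(D,Y)$ at every $z\in[0,1]^2$, in which the effect equals $-1/4$ for every block and $+1/4$ for every block, respectively. The first satisfies Assumptions~\ref{as:excl}--\ref{as:mono}. The second consists of two subpopulations that each satisfy them, with different rules.
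\item[(ii)] There are two populations with the same distribution of $(D,Y)$ at every $z\in[0,1]^2$, both satisfying Assumptions~\ref{as:excl}, \ref{as:rule} and~\ref{as:mono}, in which the mean effect given $U$ and $D(\cdot)$ is identically $-1/20$ and $+1/20$, respectively.
\item[(iii)] For the first population in (i), with $M=1$ and $J=\{1,2\}$, the margin is $\delta_J=1/2$, and Theorem~\ref{thm:id}(i) fails if $\delta_J$ is replaced by any smaller number.
\end{enumerate}
\end{theorem}

\section{Discussion}
Direct and peer effects can be separated even when people decide together and the investigator does not know how they do so. What the investigator needs is a continuously graded offer whose lowest level is prohibitive, and blocks that respond to net incentives in the same way. Experiments that randomize prices \citep[e.g.,][]{dupas} already come close to this design.

The results have limits. The shared rule is a substantive assumption, and it requires offers to be measured on the scale on which they enter additively. Theorem~\ref{thm:id} concerns identification, and we claim no rate for the deconvolution it involves. Its design must also include uneven divisions of the budget. Theorem~\ref{thm:mirror} needs only a cap on individual offers and gives a parametric rate, but its first stage shrinks geometrically in $|S|$. It is therefore practical for households and small circles of peers. Efficient estimation when many people are treated at once remains open.

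\section{Appendix}

Fix a nonempty $S$ and a profile $d$, and put $A=d\setminus S$. Let $\infty_A$ be the vector that is $\infty$ on $A$ and zero elsewhere. Define the bounded function
\[
G_d^S(v)=\sum_{R\subseteq S}\sigma_d^S(R)\,F(d\mid v_R+\infty_A),\qquad v\in(0,\infty)^S,
\]
and set $G_d^S=0$ on the rest of $\mathbb R^S$. Let $\chi_A^S$ indicate that the block's set of always-takers is exactly $A$ and that $U_j<\infty$ for all $j\in S$. If $\chi_A^S=1$, then $U_S\in[0,\infty)^S$ by Assumption~\ref{as:anchor}. Products with $\chi_A^S=0$ are read as zero.

\begin{lemma}\label{lem:diff}
Under Assumptions~\ref{as:rule} and~\ref{as:anchor}, for every $z\in(0,\infty)^S$,
\[
\sum_{R\subseteq S}\sigma_d^S(R)\,F\big(d\mid(z_R-U)_+\big)=\chi_A^S\,G_d^S(z-U_S).
\]
If $F$ has influence at most $\Gamma$, then $G_d^S=1$ on $(\Gamma,\infty)^S$.
\end{lemma}

\begin{proof}
A person outside $S$ has a zero offer in every term. Her net incentive is $\infty$ if she is an always-taker and zero otherwise. So both sides vanish unless the always-takers outside $S$ are exactly $A$, which we now assume.

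Suppose some $j\in S$ has $U_j=-\infty$ or $U_j\ge z_j$. Her net incentive is then the same whether or not $j\in R$, so the terms on the left cancel in pairs. The right side is also zero. Otherwise $0\le U_j<z_j$ for all $j\in S$. Then $\chi_A^S=1$ and $(z_R-U)_+=(z-U_S)_R+\infty_A$, which gives the identity.

For the last claim, if $v\in(\Gamma,\infty)^S$, then $F(d\mid v_R+\infty_A)=I(R=d\cap S)$, and $\sigma_d^S(d\cap S)=1$.
\end{proof}

We use the theorem of supports of \citet{titchmarsh} and \citet{lions}; see \citet[Theorem~4.3.3]{hormander}. It states that for compactly supported distributions $f$ and $g$ on a Euclidean space, the convex hull of $\operatorname{supp}(f*g)$ is the sum of the convex hulls of $\operatorname{supp}f$ and $\operatorname{supp}g$. Below, a locally integrable function is identified with the signed measure that has it as density. Convolution of locally finite signed measures on $[0,\infty)^S$ is well defined, commutative and associative.

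\begin{lemma}\label{lem:onset}
For locally finite signed measures $f$ and $g$ on $[0,\infty)^S$, we have $\lambda(f*g)=\lambda(f)+\lambda(g)$.
\end{lemma}

\begin{proof}
The claim is clear if $f$ or $g$ is zero. Otherwise choose $K>\lambda(f)+\lambda(g)$ and restrict both measures to the compact set $\{x\ge0:\|x\|\le K\}$. This changes neither their onsets nor their convolution on $\{\|x\|<K\}$. Apply the theorem of supports to the restrictions and minimize the linear function $\sum_jx_j$ over both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
Fix $A\subseteq d\subseteq e$ and $h$.

\emph{Step 1: the data are convolutions.} Let $S$ be nonempty, disjoint from $A$, and contain $e\setminus A$. Then $d\setminus S=e\setminus S=A$. Define finite measures on $[0,\infty)^S$, the second of them signed, by
\[
\mu^S(\cdot)=E\big[\chi_A^S\,I(U_S\in\cdot)\big],\qquad
\nu^S(\cdot)=E\big[\chi_A^S\,h(Y(d))\,I(U_S\in\cdot)\big].
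\]
Condition on $(U,Y(\cdot))$ in \eqref{eq:p} and \eqref{eq:q} and apply Lemma~\ref{lem:diff}. This gives
\begin{equation}\label{eq:conv}
p_d^S=G_d^S*\mu^S,\qquad p_e^S=G_e^S*\mu^S,\qquad q_d^S=G_d^S*\nu^S .
\end{equation}
These identities hold on all of $\mathbb R^S$, since both sides vanish outside the open orthant. Put $x^S=G_e^S*\nu^S$. Then
\begin{equation}\label{eq:cross2}
x^S*p_d^S=G_e^S*\nu^S*G_d^S*\mu^S=q_d^S*p_e^S .
\end{equation}

\emph{Step 2: the target is a sum of the $x^S$.} Let $z\in(0,\infty)^J$. Consider a block whose always-takers are $A$, and put $f(R)=F(e\mid(z_R-U)_+)$. Offers to $A$ do not change its net incentives, so it takes up $e$ under $z$ with probability
\[
f(J\setminus A)=\sum_{S\subseteq J\setminus A}\ \sum_{R\subseteq S}(-1)^{|S|-|R|}f(R),
\]
by M\"obius inversion. Since $f(R)=0$ unless $R\supseteq e\setminus A$, only sets $S\supseteq e\setminus A$ contribute. For such a nonempty $S$, Lemma~\ref{lem:diff} shows that the inner sum is $(-1)^{|S\setminus e|}\chi_A^SG_e^S(z_S-U_S)$. Multiplying by $h(Y(d))I(D(0)=A)$ and taking expectations,
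\begin{equation}\label{eq:decomp}
\theta_{A,d,e}(z)=\sum_{S:\ e\setminus A\subseteq S\subseteq J\setminus A}(-1)^{|S\setminus e|}\,x^S(z_S).
\end{equation}
The term $S=\emptyset$ occurs only if $A=d=e$. It is then the constant $E[h(Y)I(D=A)\mid Z=0]$, which is identified.

\emph{Step 3: each $x^S$ is identified.} Fix a nonempty $S$ in \eqref{eq:decomp} and drop it from the notation. Let tildes mark a second population that satisfies the assumptions and generates the same data. Then $p_d-\tilde p_d$, $p_e-\tilde p_e$ and $q_d-\tilde q_d$ all have onset at least $M$. In particular, $a_d$ and $a_e$ are the same in the two populations.

The support of $\nu$ lies in that of $\mu$. So Lemma~\ref{lem:onset} and \eqref{eq:conv} give
\[
\lambda(x)\ge\lambda(G_e)+\lambda(\mu)=\lambda(p_e)\ge a_e,\qquad
\lambda(q_d)\ge\lambda(G_d)+\lambda(\mu)=\lambda(p_d)\ge a_d,
\]
and the same bounds hold with tildes. We claim that
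\begin{equation}\label{eq:claim}
\lambda(x-\tilde x)\ge M-(a_d-a_e)_+ .
\end{equation}
If $a_d=M$, the right side is $a_e$, and the claim follows from the bounds on $\lambda(x)$ and $\lambda(\tilde x)$. If $a_d<M$, then $\lambda(p_d)=a_d$. Applying \eqref{eq:cross2} in both populations,
\[
(x-\tilde x)*p_d=(q_d-\tilde q_d)*p_e+\tilde q_d*(p_e-\tilde p_e)+\tilde x*(\tilde p_d-p_d).
\]
The three terms on the right have onsets at least $M+a_e$, $a_d+M$ and $a_e+M$. By Lemma~\ref{lem:onset}, the left side has onset $\lambda(x-\tilde x)+a_d$. Hence $\lambda(x-\tilde x)+a_d\ge M+\min(a_d,a_e)$, which is \eqref{eq:claim}.

By \eqref{eq:margin}, $x^S=\tilde x^S$ almost everywhere on $\{z_S:\|z_S\|<M-\delta_J\}$. We have $\|z_S\|\le\|z\|$, and the preimage in $\mathbb R^J$ of a null set in $\mathbb R^S$ is null. Part (i) now follows from \eqref{eq:decomp}.

\emph{Step 4: the margin.} Take $S,d,e$ as in \eqref{eq:margin}, with $A=d\setminus S$. The last claim of Lemma~\ref{lem:diff} gives $\lambda(G_d^S)\le|S|\Gamma$. By Lemma~\ref{lem:onset},
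\[
\lambda(p_d^S)=\lambda(G_d^S)+\lambda(\mu^S)\le|S|\Gamma+\lambda(p_e^S).
\]
Truncating at $M$ gives $a_d^S\le|S|\Gamma+a_e^S$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mirror}]
Fix a pair and drop $i$ and $S$ from the notation. Let $\chi_b$ and $u_b$ be the values of $\chi_A^S$ and $U_S$ in block $b\in\{1,2\}$. Suppose block 1 is first. Given $\zeta$, the variables $\sigma_e(R)I(D=e)$ and $\sigma_d(R')I(D'=d)$ are independent. By Lemma~\ref{lem:diff}, their means are $2^{-|S|}\chi_1G_e(\zeta-u_1)$ and $2^{-|S|}\chi_2G_d(L\one-\zeta-u_2)$. Therefore
\begin{equation}\label{eq:w}
E[W\mid\text{block 1 first}]=(4L)^{-|S|}\chi_1\chi_2\int_{(0,L)^S}G_e(\zeta-u_1)\,G_d(L\one-\zeta-u_2)\,d\zeta .
\end{equation}
If $\chi_1\chi_2=1$, then $u_1,u_2\ge0$, and the integrand vanishes outside $(0,L)^S$. So the integral may be taken over $\mathbb R^S$, and \eqref{eq:w} equals
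\[
(4L)^{-|S|}\chi_1\chi_2\,(G_e*G_d)(L\one-u_1-u_2).
\]
This is symmetric in the two blocks. Hence $W$ has conditional mean $\omega$ whichever block is first. When $W\ne0$, the first block has profile $e$ and the second has profile $d$. Thus
\[
E[W(H-H')]=\frac\omega2\big\{h(Y_1(e))-h(Y_2(d))\big\}+\frac\omega2\big\{h(Y_2(e))-h(Y_1(d))\big\},
\]
where the subscripts denote blocks. This proves (i).

For (ii), a person with zero net incentive is untreated, so for $v\in(0,\infty)^S$,
\[
G_e(v)=F(e\mid v+\infty_A),\qquad
G_d(v)=F(d\mid v_{S\setminus\{k\}}+\infty_A)-F(d\mid v+\infty_A).
\]
Both are nonnegative under Assumption~\ref{as:mono}. By Lemma~\ref{lem:diff}, the integrand in \eqref{eq:w} equals one whenever $u_{1j}+\Gamma<\zeta_j<L-u_{2j}-\Gamma$ for all $j\in S$. This gives the lower bound, which is trivial if some $u_{bj}=\infty$.

For (iii), the variables $X_i=W_i(H_i-H_i'-\tau)$ are independent and lie in $[-2,2]$. Their means sum to zero by (i). Hoeffding's inequality gives $P(|\sum_iX_i|>s)\le2\exp\{-s^2/(8B)\}$, which proves coverage. Finally, $\widehat\tau-\tau=\sum_iX_i/\sum_iW_i$, and $\sum_iW_i=\sum_i\omega_i+O_p(B^{1/2})$.
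\end{proof}

\begin{lemma}\label{lem:rigid}
Let $w(z,d)$ be defined for $z\in\mathcal L^n$ and $d\subseteq J(z)$. If $\sum_zw(z,t(z))=0$ for every leader--follower type $t$, then $w(z,d)=w(z,\emptyset)$ for all such $z$ and $d$.
\end{lemma}

\begin{proof}
By M\"obius inversion, write $w(z,d)=\sum_{S\subseteq d}b(z,S)$. We show by downward induction on $|S|$ that $b(z,S)=0$ whenever $\emptyset\ne S\subseteq J(z)$.

Fix a nonempty $S$ and an offer $z^*$ with $J(z^*)\supseteq S$. For $Q\subseteq S$, let $t_Q$ be the type with leaders $J(z^*)\setminus S$, followers $Q$ and thresholds $z^*$. Then $S'\subseteq t_Q(z)$ exactly when $S'\subseteq t_S(z)$ and $S'\cap S\subseteq Q$. Hence
\[
0=\sum_{Q\subseteq S}(-1)^{|S\setminus Q|}\sum_zw(z,t_Q(z))
=\sum_z\ \sum_{S':\ S\subseteq S'\subseteq t_S(z)}b(z,S')
=\sum_{z\ge z^*}b(z,S).
\]
The last step uses the induction hypothesis to remove the sets $S'\ne S$, and the fact that $S\subseteq t_S(z)$ exactly when $z\ge z^*$ coordinatewise. The display holds for every $z^*$ with $J(z^*)\supseteq S$. Downward induction on $z^*$ in the finite set $\mathcal L^n$ now gives $b(z^*,S)=0$.
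\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
In (i), sufficiency is immediate. For necessity, let $r(t,d)$ satisfy
\[
\sum_{t\in\mathcal T}r(t,d)\,I(t(z)=d)=0\qquad\text{for all }z,d .
\]
For small $\epsilon$, replacing $m(t,d)$ by $m(t,d)+\epsilon r(t,d)/\pi(t)$ gives a valid population with the same $\pi$ and the same distribution of $(Z,D,Y)$. Identification therefore forces $\sum_{t,d}c(t,d)r(t,d)=0$. So $c$ is orthogonal to the null space of the displayed system and lies in its row space. That is, $c(t,d)=\sum_zw(z,d)I(t(z)=d)$ for some $w$. Summing over $d$ gives $\sum_zw(z,t(z))=0$ for all $t\in\mathcal T$. By Lemma~\ref{lem:rigid}, $w(z,d)$ equals some $w(z)$ whenever $d\subseteq J(z)$, and then $\sum_zw(z)=0$.

For (ii), let $\psi(d)=I(d\not\subseteq\{k\})$. Since $\psi(d)=\psi(d\cup\{k\})$, for every $t\in\mathcal T$ we have
\[
0=\sum_dc(t,d)\psi(d)=\sum_zw(z)\psi(t(z)).
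\]
Lemma~\ref{lem:rigid}, applied to $w(z)\psi(d)$, gives $w(z)\psi(J(z))=w(z)\psi(\emptyset)=0$. So $w$ vanishes unless $J(z)\subseteq\{k\}$, and at those offers $t(z)\subseteq\{k\}$.

For (iii), we show that every population considered above satisfies Assumptions~\ref{as:rule} and~\ref{as:anchor}. Choose distinct positive numbers $u_t$, $t\in\mathcal T$, smaller than every gap between levels in $\mathcal L$. Give a block of type $t$ the reservation prices $U=u_t\one$. For nonzero $z\in\mathcal L^n$, the vector $v=(z-u_t\one)_+$ determines both $z$ and $t$. Indeed, $z_j=0$ if $v_j=0$, and otherwise $z_j$ is the smallest level above $v_j$ and $u_t=z_j-v_j$. At these vectors let $F(\cdot\mid v)$ be the point mass at $t(z)$. At all others let it be the point mass at $\{j:v_j>0\}$. This single rule meets the assumptions and reproduces every type on $\mathcal L^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
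In every population below, $U_1=0$, person 1 has take-up $D_1=I(z_1>0)$, and $Y(\emptyset)=Y(\{1\})=0$. Person 2 takes up when her offer exceeds a threshold that depends on $D_1$. Withdrawing a declined offer then changes nothing, so Assumption~\ref{as:mono} holds for each rule.

(i) Let $U_2=\xi$ be uniform on $[0,1]$. Person 2 takes up when $z_2>\xi+g(1-D_1)$, and $Y(\{1,2\})=\xi$. In the first population, $g=1/2$ and $Y(\{2\})=\xi+1/4$. In the second, $g=I(\xi<1/2)$ and $Y(\{2\})=\xi-1/4$, and the two values of $g$ define the subpopulations.

If $z_1>0$, the two populations have the same take-up and observed outcome for each $\xi$. If $z_1=0$, person 2 takes up when $z_2>\xi+g$. In both populations $\xi+g$ is uniform on $[1/2,3/2]$, and $Y(\{2\})=\xi+g-1/4$ on the event $\xi+g<1$. So the data agree for all $z_2\le1$.

(ii) Let $V$ be uniform on $[0,2]$, and let person 2 take up when $z_2+gD_1>V$. In the first population $g=1/2$. In the second, $g$ is $0$ or $1$ with equal probability, independently of everything else. Assumption~\ref{as:rule} holds with $U_2=V-1$. For $d\in\{\{2\},\{1,2\}\}$, let $Y(d)=I(\eta\le m_d(V))$, where $\eta$ is an independent uniform variable on $[0,1]$. On the four consecutive intervals of length $1/2$, let the functions $m_d$ take the following values.
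\[
\begin{array}{lll}
\text{First population:}&m_{\{1,2\}}=(0.7,\,0.5,\,0.4,\,0.4),&m_{\{2\}}=m_{\{1,2\}}+0.05,\\
\text{Second population:}&m_{\{1,2\}}=(0.8,\,0.6,\,0.2,\,0.2),&m_{\{2\}}=m_{\{1,2\}}-0.05.
\end{array}
\]
The mean effects given $(V,g)$ are $-1/20$ and $+1/20$.

If $z_1=0$, person 2 takes up when $V<z_2\le1$, and the two versions of $m_{\{2\}}$ agree on $[0,1)$. If $z_1>0$, she takes up with probability $(z_2+1/2)/2$ in both populations, and
\[
P(D=\{1,2\},\,Y=1\mid Z=z)=\frac12\,E\int_0^{z_2+g}m_{\{1,2\}}(u)\,du .
\]
In both populations this function of $z_2$ equals $0.175$ at zero, has slope $0.25$ on $(0,1/2)$, and has slope $0.2$ on $(1/2,1)$. So the data agree.

(iii) In the first population of (i), $p_d^S=0$ unless $d\subseteq S$. For $d\subseteq S$ and $z\in(0,1)^S$, equation \eqref{eq:p} gives
\[
p_d^S(z)=\begin{cases}1&\text{if }S=\{1\},\\ z_2&\text{if }2\in S\text{ and }1\in d,\\ (z_2-1/2)_+&\text{if }2\in S\text{ and }1\notin d.\end{cases}
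\]
Hence $\delta_{\{1,2\}}=1/2$. A block with $\xi>1/2$ never has profile $\{2\}$ within the budget, so adding one to its $Y(\{2\})$ leaves the data and the assumptions intact. With $h$ equal to the identity on the range of the outcomes, this raises $\theta_{\emptyset,\{2\},\{1,2\}}(z)$ by $z_2-1/2$ whenever $z_1>0$ and $1/2<z_2<1$. For every $\epsilon>0$, such offers with $\|z\|<1/2+\epsilon$ have positive measure.
\end{proof}

\end{document}
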